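\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Finite Time Blow-up for the Forced 2D MHD Equations with Laplacian Magnetic Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 2D magnetohydrodynamic equations with no viscosity and with magnetic diffusion $\Lambda^{2\beta}b$ are globally regular when $\beta>1$. At the endpoint $\beta=1$ we construct a forced solution of finite energy which starts from rest and whose velocity gradient blows up in finite time. The force in the induction equation is smooth in space, and the gradient of the force in the momentum equation has the modulus of continuity $|\log r|^{-m}$ for every $m$. Both bounds are integrable up to the blow-up time. The vorticity and the current of the solution stay bounded.
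\end{abstract}

\section{Introduction}

We study the two-dimensional generalized magnetohydrodynamic (MHD) system
\begin{equation}\label{gmhd}
\left\{\begin{array}{l}
u_t+u\cdot\nabla u+\nabla\pi=b\cdot\nabla b+f,\\
b_t+u\cdot\nabla b+\Lambda^{2\beta}b=b\cdot\nabla u+g,\\
\nabla\cdot u=\nabla\cdot b=0
\end{array}\right.
\end{equation}
on $\R^2$. The unknowns are the velocity $u$, the magnetic field $b$ and the pressure $\pi$. The fields $f,g$ are external forces and $\Lambda=(-\Delta)^{1/2}$. We write $\nabla^\perp=(-\partial_2,\partial_1)$, and denote the vorticity and the current by $\omega=\nabla^\perp\cdot u$ and $j=\nabla^\perp\cdot b$.

Jiu and Zhao \cite{JZ} and Cao, Wu and Yuan \cite{CWY} proved global regularity for $\beta>1$. Ag\'elas \cite{A1} and Ye \cite{Ye} reduced the extra diffusion to a logarithm. For $\beta=1$, regularity is known if a fractional \cite{F} or logarithmic \cite{YZ} viscosity is added. Without viscosity, the physical case $\beta=1$ is the main open problem of the subject. One has global $H^1$ bounds \cite{CW}, local well-posedness down to $u\in B^1_{\infty,1}$ \cite{YY}, and continuation criteria \cite{A2,Z}. The vorticity equation contains a Riesz transform term, which causes ill-posedness in $L^\infty$; see \cite{EM,ES} for model equations and \cite{WZ} for MHD. We know of no published example of blow-up for $\beta=1$.

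In this paper we give such an example. Let $C_m$ be the space of bounded functions with
\[
[\varphi]_m=\sup_{0<|x-x'|<1/2}|\varphi(x)-\varphi(x')|\,\big|\log|x-x'|\big|^m<\infty .
\]
Our result is the following.

\begin{theorem}\label{main}
Let $\beta=1$ and $T=1$. There are divergence free forces $f,g$ and a solution $(u,b)\in C([0,T);H^\infty(\R^2))$ of \eqref{gmhd}, with zero initial data, such that
\begin{itemize}
\item[(i)] $f\in L^1(0,T;H^1)$, and $\nabla f\in L^1(0,T;C_m)$ for every $m$;
\item[(ii)] $g=\sum_{i=1}^4\lambda_i(t)g_i(x)$ with $\lambda_i\in L^1(0,T)$ and $g_i\in C_c^\infty(\R^2)$;
\item[(iii)] $\omega$ and $j$ are bounded on $\R^2\times[0,T)$, but
\[
\int_0^T|\nabla u(0,t)|\,\mathrm dt=\infty .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Such forces cause no blow-up when $\beta>1$. The estimates of \cite{JZ} tolerate them and give $\omega\in L^\infty$ and $b\cdot\nabla j\in L^1(0,T;C^\delta)$ for some $\delta>0$. The flow and its inverse are then H\"older continuous, so they preserve $C_m$, and $\omega\in C_2\cap L^2$ bounds $\nabla u$. Thus the condition $\beta>1$ cannot be relaxed to $\beta\ge1$ in this class. By (iii), the Beale--Kato--Majda type criterion of \cite{CKS} also fails in it.
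\end{remark}

\begin{remark}
The force $f$ is better than the critical class $L^1(0,T;B^1_{\infty,1})$ by every power of the logarithm. We do not obtain a H\"older bound for $\nabla f$, and Theorem \ref{main} does not decide the problem for smooth data without force.
\end{remark}

At small scales, and near a point where $b=B(t)e_1$, the system reduces to
\begin{equation}\label{model}
\omega_t+u\cdot\nabla\omega+\mu(t)\partial_1^2\psi=F,\qquad u=\nabla^\perp\psi,\quad\omega=\Delta\psi,\quad\mu=B^2 .
\end{equation}
We solve \eqref{model} by a sum of small packets of vorticity at widely separated scales, grouped into generations. Each generation produces a diagonal strain at the origin that reverses its sign several times. A packet flattened by this strain can be sheared at will by a very small force. We use such shears to bend it into a corner, at which the Riesz term raises a logarithmic peak, and then to spread the peak value over a slab. Repeating this amplifies the packets of the later generations by more than any power of the logarithm of their frequency. Finally the amplified packets are assembled into odd configurations, which produce the next and stronger strain.

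Blow-up by layers at separated scales, with a force in a well-posedness class, is the method of C\'ordoba and Mart\'\i nez-Zoroa \cite{CM1,CM2}. The iteration of a logarithmic gain goes back to Elgindi's cascade for linear equations \cite{E}. Odd vorticity is a source of strain in \cite{BL,KS}, and our estimates for flat packets use tangential vector fields as in \cite{Ch}.

\section{Preliminaries}

Throughout, $q$ is a large absolute constant and $X$ is large in terms of $q$. The letter $C$ denotes constants independent of $q$, while $C_q$ and $O(\cdot)$ may depend on $q$. Constants may also depend on the number of derivatives taken. We fix a radial cutoff $\chi$, equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge1$.

For $R\ge1$ let $\Gamma(x)=\frac1{2\pi}\chi(x/R)\log(|x|/R)$. Then $\Delta\Gamma=\delta-\phi_R$, where $\phi_R=R^{-2}\phi(\cdot/R)$ and $\phi\in C_c^\infty$. Given functions $p(t)$ and $\mu(t)\ge0$, put $h=p'$. A \emph{packet} is a solution of
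\begin{equation}\label{packet}
w_t+\big(h\,(x_1,-x_2)+v\big)\cdot\nabla w+\mu\mathcal Tw=0,\qquad v=\nabla^\perp\Gamma*w,\quad\mathcal Tw=\partial_1^2\Gamma*w .
\end{equation}
We write $D_t$ for the material derivative in \eqref{packet}. Packets whose supports are more than $R$ apart do not interact. In the coordinates $y$ defined by $x=(e^py_1,e^{-p}y_2)$, the vorticity is denoted by $W$, and the transport velocity is $V=(e^{-p}v_1,e^pv_2)$.

The equation is invariant under translations in $y$ and under the \emph{mirror} maps $W\mapsto-W(-y_1,y_2)$ and $W\mapsto-W(y_1,-y_2)$. If $\mu=0$ it is also invariant under the \emph{swap} $W\mapsto-W(y_2,y_1)$, $p\mapsto-p$. A \emph{frame of aspect $c$} is a system of coordinates $z=(e^cy_1,e^{-c}y_2)/\varrho$, up to a translation. Passing to it replaces $p$ by $p-c$ and $R$ by $R/\varrho$. We keep the letters $W,V$ in every frame.

In this section we assume that all time intervals have length at most $1$, and that
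\begin{equation}\label{standing}
|p|+\int|h|\,\mathrm dt+\log R\le C_qX,\qquad\|w\|_{H^l}\le e^{C_qX}\ \ (l\ge0),\qquad\|w\|_\infty\le X^{-39}.
\end{equation}
The operator $\nabla^2\Gamma*$ is of Calder\'on--Zygmund type, uniformly in $R$. A Littlewood--Paley decomposition (see \cite{BCD}) gives
\begin{equation}\label{log}
\|\nabla^2\Gamma*\varphi\|_\infty\le CN\|\varphi\|_{BMO}+e^{-N}\|\varphi\|_{H^3}\qquad(N\ge1).
\end{equation}
We take $N=C_qX$ so large that the last term is negligible, and omit it. Put $\nu=X^{-38}$. Then $\|\nabla v\|_\infty=O(\nu)$. Moreover
\begin{equation}\label{energy}
\tfrac{\mathrm d}{\mathrm dt}\|w\|_{H^l}\le C\big(|h|+\mu+\|\nabla v\|_\infty+\|w\|_\infty\big)\|w\|_{H^l},\qquad
\tfrac{\mathrm d}{\mathrm dt}\|w\|_\infty\le C_qX\mu\|w\|_\infty .
\end{equation}
These inequalities will give the existence of our packets and the bounds \eqref{standing} for $w$. Integrating $|\nabla\Gamma|$ over a strip, we see that for $d\ge e^{-C_qX}$,
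\begin{equation}\label{strip}
\operatorname{supp}W\subset\{|y_i|\le d\}\quad\Longrightarrow\quad\|V_i\|_\infty=O(\nu d),
\end{equation}
and the same holds in the frames used below.

We say that $W$ has \emph{complexity $S$} if it is supported in a disc of radius $e^S$ and $\|\nabla_yW\|_\infty\le e^S$. Always $X^{1/3}\le S\le C_qX$. We call $p$ \emph{essentially monotone} if it differs from a monotone function by a function of total variation at most $C_q$. A \emph{vertical shear} replaces $W$ instantly by $W(y_1,y_2-\gamma(y_1))$, and horizontal shears are defined likewise. In Section 3 the shears will be realized by small forces.

The first two lemmas show that the complexity of a packet does not depend on how far it is flattened.

\begin{lemma}\label{flat}
Suppose that, in a frame of aspect $c$, the initial value is $W=W_0(z_1,z_2-\gamma(z_1))$, where
\[
|\gamma'|\le1,\qquad\operatorname{supp}W\subset\{|z_2|\le d\},\qquad d\,\|\partial_1W_0\|_\infty\le X^{-39}.
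\]
Then $\|\nabla_zV\|_\infty=O(\nu)$ as long as $\mu=0$, $p$ is essentially decreasing and $p\ge c-1$.
\end{lemma}

\begin{proof}
Put $P=p-c$. The entries of $\nabla_zV$ are $\pm\partial_1v_1$, $e^{-2P}\partial_2v_1$ and $e^{2P}\partial_1v_2$. So it suffices to prove $\partial_1v=O(\nu e^{-2P})$, and by continuity we may assume $\|\nabla_zV\|_\infty\le1$.

Let $Y$ be the push-forward of $(1,\gamma'(z_1))$ by the flow of $V$. It is bounded and divergence free. The function $E=Y\cdot\nabla_zW$ is transported, so $|E|\le X^{-39}/d$. By \eqref{strip}, the support stays in $\{|z_2|\le2d\}$. In the variable $x$,
\[
\partial_1w=\varrho^{-1}e^{-P}E-\nabla\cdot(\zeta w),\qquad\zeta=(Y_1-1,\ e^{-2P}Y_2).
\]
The first term lives in a strip of width $4\varrho e^{-P}d$. We estimate its contribution to $\partial_1v$ as in \eqref{strip}, and that of the second term by \eqref{log}. This gives
\[
\|\partial_1v\|_\infty\le C_q\nu\big(e^{-2P}+\|Y_1-1\|_\infty\big).
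\]
Also $D_tY_1=Y_1\partial_1v_1+e^{-2P}Y_2\partial_2v_1$. Since $P$ is essentially decreasing, Gronwall's inequality yields $Y_1-1=O(\nu e^{-2P})$, and the claim follows.
\end{proof}

\begin{lemma}\label{run}
Let $\mu=0$ and let $W$ initially have complexity $S$. Suppose that $p$ is essentially decreasing and starts above $-2S$, or essentially increasing and starts below $2S$. Then $W$ has complexity $CS$ at all times.
\end{lemma}

\begin{proof}
The support is controlled by \eqref{strip}. Let $p$ be essentially increasing. While $p\le-2S$, we use Lemma \ref{flat} after a swap, with $c=2S$, $\varrho=1$ and $\gamma=0$. While $|p|\le2S$, we use that $\|\nabla_xw\|_\infty$ grows at most by the factor $C\exp\int|h|$. So we may start at a time when $p=2S$ and the complexity is $CS$. From then on $|\nabla_xw|\le e^{CS+p}$, and it remains to show that $|\partial_1w|\le e^{CS-p}$.

Let $(1,\theta)$ be the direction of the push-forward of $e_1$ in the variable $x$. Put $E=\partial_1w+\theta\partial_2w$ and $\xi=\partial_1v+\theta\partial_2v$. Then
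\[
D_t\theta=-2h\theta+\xi_2-\theta\xi_1,\qquad D_tE=-(h+\xi_1)E .
\]
Hence $\theta=O(\nu)$ and $|E|\le e^{CS-p}$. With $K=\nabla^\perp\Gamma$, an integration by parts gives
\[
\xi(x)=K*(E+w\partial_2\theta)(x)+\int\partial_2K(x-x')\big(\theta(x)-\theta(x')\big)w(x')\,\mathrm dx' .
\]
Put $Q=\|E\|_\infty+X^{-39}\|\nabla\theta\|_\infty$. The kernel of the last integral is bounded by $C\|\nabla\theta\|_\infty/|x-x'|$, and its $x$-gradient by $C\|\nabla\theta\|_\infty/|x-x'|^2$. So $\xi$ has the modulus of continuity $CQr\log(2+R/r)$. Since $\|\nabla^2\xi\|_\infty\le e^{C_qX}$, we get $\|\nabla\xi\|_\infty\le C_qXQ$, up to a negligible term. As $w$ lives in a strip of width $e^{CS-p}$, we also get $\|\xi\|_\infty\le e^{CS-p}Q$.

The equation for $\nabla\theta$ is
\[
D_t\nabla\theta=-h\,(3\partial_1\theta,\partial_2\theta)+O\big(\nu|\nabla\theta|+|\nabla\xi|\big).
\]
Gronwall's inequality for $e^p\|\nabla\theta\|_\infty$ gives $Q\le e^{CS-p}$. Therefore $|\xi|\le e^{CS-2p}$, and then $|\theta|\le e^{CS-2p}$. Finally $|\partial_1w|\le|E|+|\theta\,\partial_2w|\le e^{CS-p}$.
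\end{proof}

We call $W$ an \emph{$(M,\sigma,S)$-slab} if it has complexity $S$, if $|W|\le|M|$ and $|M|\ge\exp(-X^{1/4})$, and if, after a translation, there is $\rho\in[e^{-S},1]$ with
\[
|W(0,y_2)-M|\le e^{-\sigma}|M|\quad(|y_2|\le\rho),\qquad W(0,y_2)=0\quad\big(|y_2|\ge(1+e^{-\sigma})\rho\big).
\]
One shear turns any packet into a slab, with no loss of amplitude.

\begin{lemma}\label{harvest}
Let $\mu=0$ and let $p$ be essentially increasing from below $-4S$ to above $4S$. Let $W_0$ have complexity $S$ and $\|W_0\|_\infty\ge\exp(-X^{1/4})$. After a suitable horizontal shear at the initial time, the final value of the packet is an $(M,S/2,CS)$-slab with $|M|=\|W_0\|_\infty$.
\end{lemma}

\begin{proof}
We prove the swapped statement, in which $p$ decreases and the shear is vertical. Translate so that $|W_0|$ is largest at the origin. Put $M=W_0(0)$ and $\rho=e^{-3S}$. Let $\vartheta(y_1)$ be a cutoff which vanishes for $|y_1|\le\rho$ and equals $1$ for $|y_1|\ge(1+e^{-S})\rho$.

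Let $\mathcal S$ be the compact convex set of functions $\eta\in C([-2\rho,2\rho])$ with $|\eta|\le e^S$ and Lipschitz constant at most $\frac12e^{6S}$. For $\eta\in\mathcal S$, let $\bar\eta$ be its mollification at the scale $e^{-10S}$. Apply the shear
\[
\gamma=(1-\vartheta)\bar\eta+4e^S\vartheta ,
\]
solve \eqref{packet}, and pull the line $\{y_2=0\}$ back from the final time to the initial time.

Lemma \ref{flat} applies with $c=3S$ and $\varrho=1$. While $p\le c$, slopes in the variable $x$ are essentially contracted by the backward linear flow, so the pulled back line is a graph of slope $O(\nu)$. While $p\ge c$, its slope in the variable $z$ remains $O(\nu)$ by Lemma \ref{flat}. Its height is $O(\nu e^S)$ by \eqref{strip}. So over $[-2\rho,2\rho]$ it is the graph of an element of $\mathcal S$, which depends continuously on $\eta$. Schauder's theorem gives a fixed point $\eta$.

On the graph of this $\eta$, the sheared vorticity equals $W_0(y_1,\eta-\gamma)$. For $|y_1|\le\rho$ this is within $2e^{-2S}$ of $M$, because $|\eta-\bar\eta|\le e^{-4S}$. For $|y_1|\ge(1+e^{-S})\rho$ the sheared vorticity vanishes on the pulled back line. The flow maps this curve onto $\{y_2=0\}$. Since its slope in $x$ is always $O(\nu)$, the induced map of the coordinate $y_1$ has derivative $1+O(\nu)$. The complexity is bounded by Lemma \ref{run}.
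\end{proof}

The next lemma is the only place where the magnetic field is put to use.

\begin{lemma}\label{gain}
Let $qX^{1/3}\le X'\le X$, and let the bounds for $p$ and $\|w\|_{H^l}$ in \eqref{standing} hold with $X'$ in place of $X$. Put $\sigma=X'/q$. Let $p$ be essentially decreasing from above $10X'$. Let $\mu$ be supported in an interval $I$ on which $p=c+o(1)$, where $c\in[X',2X']$, and let
\[
\int\mu\,\mathrm dt=G/\sigma,\qquad C\le G\le\sqrt{\log X'} .
\]
Let the initial value be an $(M,\sigma,X'/10)$-slab with $|M|\le X^{-40}$. After a suitable vertical shear, there is a solution of \eqref{packet}, up to an error of size $e^{-X'}$ in $L^1_tL^\infty_x$, which has complexity $CX'$ at all times. It satisfies $\|W\|_\infty\le C_qG|M|$ at all times and $\|W\|_\infty\ge G|M|/30$ after $I$.
\end{lemma}

\begin{proof}
Use the frame $z_1=e^{2c}y_1/\rho$, $z_2=1+y_2/\rho$. In it $|\partial_1W|\le e^{-19X'/10}$, and the support lies in $\{|z_2|\le3e^{X'/5}\}$. Apply a shear with $|\gamma|\le2$, $|\gamma'|\le1$, and $\gamma=|z_1|$ for $e^{-\sigma}\le|z_1|\le1$. Put $r=e^{-\sigma/2}$. On each circle $|z|=s$ with $r\le s\le1$, the sheared $W$ differs from $M\mathbf 1_{\{z_2>|z_1|\}}$ by $o(|M|)$ in the mean. Until the end of $I$, the flow of $V$ has Jacobian matrix $\mathrm{Id}+o(1)$. This follows from Lemma \ref{flat} before $I$, and from $\nabla v=O(\nu)$ on $I$.

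On $I$ write $w=w^0+w^1$, where $w^0$ is transported, $D_tw^1=-\mu\mathcal Tw$, and $w^1$ starts from zero. Put $k=G/\sigma$. The space $BMO$ is preserved by $\mathcal T$ and by bi-Lipschitz area preserving maps. Hence $\|w^1\|_{BMO}\le Ck|M|$. By \eqref{log} with $N=C_qX'$,
\[
\|\mathcal Tw^0\|_\infty\le C_qX'|M|,\qquad\|\mathcal Tw^1\|_\infty\le C_qX'k|M| .
\]
This proves the upper bound.

Let $B_r$ and $B_1$ be the discs of radii $r$ and $1$ about the vertex, carried by the flow. Up to an error $C|M|$, the difference between the averages of $\mathcal Tw^0$ over $B_r$ and $B_1$ is the integral of $w^0$ against the kernel $(z_2^2-z_1^2)/(2\pi|z|^4)$ over the annulus between them. This integral equals $(1+o(1))M\sigma/(4\pi)$. Integrating in time, we find that the averages of $w$ over $B_r$ and $B_1$ differ at the end of $I$ by at least
\[
\big(G/13-C-C_qX'k^2\big)|M|\ge G|M|/15 .
\]
This gives the lower bound.

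It remains to restore the compact support. By \eqref{log}, the gradient grows on $I$ at most by a factor $e^{C_qG}$. The weight $e^{CX'}+|z|$ belongs uniformly to the class $A_2$, so $|z|^{1/2}W$ and $|z|^{1/2}\mathcal TW$ are bounded by $e^{CX'}$ in $L^2$. We interpolate with the gradient bound. For any $C'$ there is then $C''$ such that $W$ and $\mathcal TW$ are at most $e^{-C'X'}$ in $L^2\cap L^\infty$ outside the disc of radius $e^{C''X'}$. Multiplying $W$ by a cutoff at this radius during $I$ creates an error below $e^{-X'}$. After $I$ we continue exactly from the truncated value and use Lemma \ref{run}.
\end{proof}

We now turn four slabs into a source of diagonal strain. Write $\langle s\rangle=(1+|s|^2)^{1/2}$ and put
\[
\Xi(z)=\big(z_1+3(z_2+\langle z_1\rangle)+10,\ z_2+\langle z_1\rangle+10\big),
\]
\[
\K(P)=\frac4\pi\int_{\Xi(\{|z_2|\le1\})}\frac{z_1z_2\,\mathrm dz}{(e^{2P}z_1^2+e^{-2P}z_2^2)^2}.
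\]
On the domain of integration $z_1$ and $z_2$ are positive and comparable. Hence $\K>0$ and $\K+|\K'|\le Ce^{-4|P|}$.

\begin{lemma}\label{arm}
There is an absolute constant $C_*$ such that the following holds with $R=e^{2C_*X}$ and $D=R^5$. Let $t_2<\dots<t_6$. Suppose that $p$ is essentially monotone between these times, that $(-1)^ip(t_i)\ge qX/2$, and that
\[
\mu=0\ \text{ on }[t_2,t_6],\qquad\int_{t_6}^T\mu\,\mathrm dt\le C_qX^{-1}\sqrt{\log X}.
\]
Let $W(t_2)$ consist of an $(M,X/q,X/10)$-slab with $|M|\le X^{-40}$ and of its three mirror images, placed within distance $e^X$ of the points $(iD,iD)$, $1\le i\le4$. Fix $c\in[X,3X]$ and a sign.

Then we can change $W(t_2)$ by at most $e^{-X/2}$, and apply vertical shears at $t_2,t_4,t_6$ and horizontal shears at $t_3,t_5$, with the following result. Up to $t_6$, the complexity is $CX$ and $\Gamma*w$ vanishes near the origin. After $t_6$, the function $w$ is odd in $x_1$ and in $x_2$, and
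\begin{equation}\label{output}
\partial_1v_1(0,t)=\pm|M|\Big(\K(p-c)+O\big(X^{-2/5}e^{-|p-c|}+\nu\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We first note a kinematic fact. Suppose that, in a frame centered at a moving particle, the support lies in $\{|z|\le C\}\cup\{\min_i|z_i|\ge|z|/C\}$. Then, whatever the value of $p$,
\begin{equation}\label{cone}
|V(z)-V(0)|=O(\nu\langle z\rangle).
\end{equation}
Indeed, the part of $W$ in $\{|z'|\le C'\langle z\rangle\}$ is handled by \eqref{strip}. As a function of $z$, the kernel satisfies $|\partial_1^a\partial_2^{a'}\Gamma|\le C|z_1|^{-a}|z_2|^{-a'}$ for $a+a'=2$, uniformly in $p$. So each of the $O(X)$ remaining dyadic shells contributes at most $CX^{-39}|z|$. By \eqref{cone}, the condition on the support persists while $\mu=0$, and particles move by $O(\nu\langle z\rangle)$ relative to the center.

Choose a copy whose amplitude has the required sign, and call this amplitude $M$. All operations on this copy are mirrored on the other three. Use the frame $z_1=e^{2c}y_1/\rho$, $z_2=y_2/\rho$. On $\{|z_1|\le e^X\}$ we have $|W(z)-W(0,z_2)|\le e^{-X/2}$. So we may multiply $W$ by a cutoff which vanishes on $\{|z_1|\le e^X/2,\ |z_2|\ge2\}$. Call the result $W^\flat$. On its support $|z_2|\le3e^{X/5}$, and
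\begin{equation}\label{wflat}
\int\big|W^\flat-M\mathbf 1_{\{|z_2|\le1\}}\big|\,\langle z\rangle^{-2}\,\mathrm dz\le\nu|M| .
\end{equation}
At $t_2$ apply the shear $z_2\mapsto z_2+\langle z_1\rangle$, and mark the particle now at $z=0$. The condition for \eqref{cone} holds. At $t_3$ apply $z_1\mapsto z_1+3z_2$ about the marked particle.

The remaining shears are rigid translations of the copies. They will be chosen by using translation invariance, which tells us in advance how far an isolated packet drifts. Label the copies I--IV by the quadrants for which they are destined.
\begin{itemize}
\item At $t_4$ the copies have disjoint projections on the $y_1$-axis. Translate I vertically so that at $t_5$ its marked particle will be $10$ units of $z_2$ above the line $y_2=D$. Put IV symmetrically below this line. Treat II and III in the same way about the line $y_2=-D$.
\item At $t_5$ the projections on the $y_2$-axis are disjoint. Translate I and IV horizontally so that they form an odd pair about $y_2=D$. The center of this pair is the particle on that line which lies $10$ units of $z_1$ to the left of the marked particles. Position the pair so that its center will reach $y_1=0$ at $t_6$. Treat II and III symmetrically.
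\item At $t_6$ the two pairs lie in $\{y_1>0\}$ and $\{y_1<0\}$. Translate them vertically by $-D$ and $D$.
\end{itemize}

By Lemma \ref{run}, each copy or pair has complexity $S=C_*X$ if $C_*$ is large. We may also assume that the units of $z$ are at least $e^{-S}$ in the variable $y$, and that $|v|\le e^S$. We must check that the distances in $x$ between different copies or pairs, and from them to the origin, exceed $R=e^{2S}$.

Before $t_4$ this follows from $|x|^2\ge|y_1y_2|$. On $[t_4,t_5]$, the horizontal separation $D/2$ suffices while $p\ge-4S$. Afterwards $|V_2|\le C_qe^{-3S}$, so the vertical gaps, of size at least $e^{-S}$, are already present. In the variable $x$ they exceed $e^{3S}/C_q$. The interval $[t_5,t_6]$ is treated in the same way.

Just after $t_6$, the function $W$ is odd in both variables. By \eqref{cone}, in the first quadrant it is the image of $W^\flat$ under an area preserving map $\Xi(z)+O(\nu\langle z\rangle)$. By \eqref{energy}, $\|w\|_\infty$ grows later at most by a factor $X^{o(1)}$, so \eqref{standing} persists. Oddness gives $V_i=O(\nu z_i)$.

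Split $w=w^0+w^1$ as in Lemma \ref{gain}. Up to a term $C\|w\|_2/R$,
\[
\partial_1v_1(0,t)=\frac1\pi\int\frac{x_1x_2}{|x|^4}\,w\,\mathrm dx .
\]
By \eqref{wflat}, the contribution of $w^0$ is $M\K(p-c)+O(\nu M)$.

To estimate the contribution of $w^1$, we use that
\begin{equation}\label{hardy}
\|x_i^{-1}\mathcal T\varphi\|_2\le C\|x_i^{-1}\varphi\|_2\qquad\text{for $\varphi$ odd in $x_i$}.
\end{equation}
To see this, let $\mathfrak m$ be the symbol of $\mathcal T$. It is bounded and even in $\xi_i$, and $|\partial_i\mathfrak m|\le C/|\xi_i|$. Let $a$ be the Fourier transform of $\varphi/x_i$. For $\xi_i>0$, the Fourier transform of $x_i^{-1}\mathcal T\varphi$ is $\mathfrak ma+\int_{\xi_i}^\infty a\,\partial_i\mathfrak m$. So \eqref{hardy} follows from Hardy's inequality.

Since $\|W^0/z_i\|_{L^2_z}\le C|M|$, Duhamel's formula and \eqref{hardy} give $\|W^1/z_i\|_{L^2_z}\le C|M|\int\mu$ for $i=1,2$. In the variable $x$ this says that $\min_i\|w^1/x_i\|_2\le C|M|e^{-|p-c|}\int\mu$. The region $|x|\le e^{-C_qX}$ is negligible by smoothness. On $e^{-C_qX}\le|x|\le R$ we use the Cauchy--Schwarz inequality. It bounds the contribution of $w^1$ by $C_q\sqrt X\,|M|e^{-|p-c|}\int\mu$, and \eqref{output} follows.
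\end{proof}

Finally we show how to shape the strain. For an interval $I$, put
\[
K_I(p)=\int_I\K(p-c)\,\mathrm dc\Big/\int_\R\K .
\]
Thus $0\le K_I\le1$, and $K_I-\mathbf 1_I$ decays exponentially away from $\partial I$. Let $\delta=X^{-10}$. A \emph{move} on $I\subset[X,3X]$ keeps $p(t_0)$ fixed and replaces $h$ on $[t_0,T]$ by
\[
h\pm\delta\big(K_I(p)+O(X^{-2/5})\big).
\]
We choose $I$ and the sign, knowing the current $p$, but we do not choose the error. The \emph{size} of a sequence of moves is $\delta$ times their number.

Put $\varepsilon=10^{-3}/q$ and $H=\varepsilon X/\tau$, where $X^{-1/10}\le\tau\le1$. We say that $p$ is \emph{$(X,\tau)$-prepared} on $[t_0,T]$ if $\frac54\tau\le T-t_0\le2\tau$ and
\begin{itemize}
\item $|h|\le C_qH$, and $h\le-H/2$ outside a set of measure $C_q/H$;
\item $h=-H+O(HX^{-2/5})$ on $[T-\frac54\tau,T]$, and $|p(T-\tau)-2X|\le X/100$.
\end{itemize}

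\begin{lemma}\label{control}
Let $p$ be $(X,\tau)$-prepared on $[t_0,T]$. There are a sequence of moves of size at most $C_qH$ and times $t_0<t_1<\dots<t_6<T$ such that the resulting $p$ has the following properties.
\begin{itemize}
\item[(a)] It is essentially monotone on each $[t_{i-1},t_i]$, and $|p(t_i)-(-1)^iq^2X|\le5X$ for $1\le i\le6$.
\item[(b)] There is an interval $I_*\subset(t_0,t_1)$ of length $\frac13\tau X^{-2/3}$ on which $p=c+o(1)$, where $c\in[X,2X]$.
\item[(c)] It is $(qX,\tau/2)$-prepared on $[t_6,T]$, with the same constants.
\end{itemize}
\end{lemma}

\begin{proof}
We measure position by $P=(p_*-p)/X$, where $p_*$ is the original value of $p(T-\tau)$. ``Forward'' means in the direction of increasing $P$. Initially $0\le P\le\varepsilon+o(1)$ on $[T-\tau,T]$. Starting at $T-\tau$, take consecutive time intervals
\[
L_0,\ J_0,\ F_1,\ L_1,\ J_1,\ F_2,\ L_2,\ J_2,\ F_3,\ L_3,\ J_3,\ F_4
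\]
of total length less than $\tau/4$. Call the rest of $[T-\tau,T]$ the tail. We shall make $P$ increase on the intervals $F_i$ and $L_i$, decrease on $J_1,J_2,J_3$, and stay at rest on $J_0$. The times $t_1,\dots,t_6$ are the endpoints of $J_1,J_2,J_3$.

We treat the tail first, and then the intervals in the order
\[
F_4,\ L_3,\ J_3,\ F_3,\ L_2,\ J_2,\ F_2,\ L_1,\ J_1,\ F_1,\ L_0,\ J_0 .
\]
We take $|J_0|=\tau X^{-2/3}$. The other lengths are constant multiples of $\tau$ that increase rapidly in this order.

The treatment of an interval $J\ne J_0$ will use moves of size at most $e^{Cq^2}X/|J|$. It will produce on $J$ a speed of at least $X/(C|J|)$ in the desired direction, outside a set of measure $C_q/H$. Therefore, if the lengths increase rapidly enough, all subsequent moves change this speed by less than half, and change the displacement of $P$ over $J$ by less than $1/100$. The errors of all moves add up to $O(HX^{-2/5})$. So we only have to protect the tail and the untreated intervals.

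\emph{The tail.} Use forward moves of size $(2q-1)H$ on the interval from the position of its initial point to $P=0.9$. The tail now has speed $2qH$, away from its initial point, and its range in $P$ has length at most $1/400$.

\emph{Starting a forward interval.} For $J=F_i$ or $L_i$, use forward moves on the current range $p(J)$, until the displacement of $P$ over $J$ is $1/2$. This takes a size comparable to $X/|J|$. The adjacent slow parts of the path lie outside $p(J)$. At time distance $s$ from $J$ they receive a forward speed $O(He^{-Hs})$, whose integral is $O(1)$. For $J\ne F_4$ the tail is at a distance at least $q/2$ in $P$, because of the displacements already given to the later intervals.

\emph{Starting a backward interval.} After the treatment of $L_i$, we have $P\approx1/2$ on $J_i$. Use backward moves on $\{0.05\le P\le0.9\}$. The tail and the earlier untreated intervals are away from this set. For $i\ge1$, stop when the final point of $J_i$ reaches $P=0.08$. For $i=0$, stop when the size is $H$. Then the total variation of $p$ on $J_0$ is $O(1)$. On the middle third $I_*$ of $J_0$ it is $O(HX^{-2/5}|J_0|)=O(X^{-1/15})$. No further moves follow, so (b) holds.

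\emph{Lengthening.} Once $J=F_i$ or $J_i$, $i\ge1$, has been started, its range contains both $\{0.1\le P\le0.15\}$ and $\{0.3\le P\le0.35\}$. At each step make a move, in the direction of $J$, on that one of these two sets which is farther from the tail. Let $s$ be the size spent on $J$ so far. The speed on $J$ is at most $Cs$, apart from end effects whose integral is $O(1)$. So the path spends a time at least $X/(Cs)$ in the chosen set, and the move adds at least $\delta/(Cs)$ to the displacement of $P$ over $J$. Any displacement up to $3q^2$ is therefore reached with $s\le e^{Cq^2}X/|J|$.

We stop at the displacement $q^2-2q$ for $F_4$, at $q^2+2$ for $F_1$, and at $2q^2$ for the other five intervals. This gives (a), and $|p(T-\tau/2)-2qX|\le5X$. Since $2qH=\varepsilon qX/(\tau/2)$, we obtain (c). The constant in the error term does not grow, because $HX^{-2/5}$ is multiplied by $2q^{3/5}$ when $(X,\tau)$ is replaced by $(qX,\tau/2)$.
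\end{proof}

\section{The Proof of Theorem 1.1}

We construct the solution in four steps. Fix $q$ large in terms of the absolute constants above and those in Step 2, and then fix $n_0$ large. Put
\[
X_n=q^n,\qquad\tau_n=2^{-n},\qquad G_n=\sqrt n .
\]

\medskip\noindent\textbf{Step 1: The packets.}

We construct a sequence of packets, divided into finite generations $n\ge n_0$. For the first packet $h$ is a given function $h_0$. For every other packet, $h$ is the sum of $h_0$ and of the quantities $\partial_1v_1(0,t)$ of all preceding packets. For generation $n$ we use Section 2 with $X=X_n$, and with $R$ and $D$ as in Lemma \ref{arm}.

Time is divided into cycles $[t_0^k,t_6^k]$, $k\ge n_0-1$, with $t_6^k=t_0^{k+1}$. Generation $n$ will have $\partial_1v_1(0,t)=0$ for $t\le t_0^n$. Hence, during cycle $k$, all packets of the generations $n>k$ see the same function $p$. We arrange that this $p$ satisfies (a) and (b) of Lemma \ref{control} with $X=X_k$ and $\tau=\tau_k$.

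To start, choose a smooth $h_0$, vanishing near $t=0$, whose primitive satisfies (a) and (c) of Lemma \ref{control} for $k=n_0-1$. Let $B=0$ up to the end of that cycle. In cycle $k\ge n_0$, let $B$ be a smooth bump supported in $I_*$ with $\int B^2=qG_k/X_k$. Its height is at most $C_q(G_kX_k^{-1/3}/\tau_k)^{1/2}$, which is summable in $k$. So $B$ is bounded and $B'\in L^1(0,T)$. Put $\mu=B^2$.

A packet of generation $n\ge2n_0$ is zero until the time $t_5$ of cycle $\lfloor n/2\rfloor-1$. At that time we insert a unit bump of amplitude $a_n$ and its three mirror images, at the points $(iD,iD)$. The four copies do not interact, and we treat them by mirrored operations.

Lemma \ref{harvest} on $[t_5,t_6]$ turns the bump into a slab. Suppose that at the start of a cycle $k\le n-1$ we have an $(M,X_k/q,X_k/10)$-slab. We apply Lemma \ref{gain} on $[t_0,t_1]$, with $X'=X_k$ and $G=G_k$.
\begin{itemize}
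\item If $k<n-1$, we use Lemma \ref{run} on the next four intervals, and Lemma \ref{harvest} on $[t_5,t_6]$ with $S=CX_k\ge2X_k$. The complexity stays below $CX_k\le X_{k+1}/10$. So we obtain an $(M',X_{k+1}/q,X_{k+1}/10)$-slab.
\item If $k=n-1$, we apply Lemma \ref{harvest} already on $[t_1,t_2]$, and then Lemma \ref{arm}.
\end{itemize}
In cycle $k$ the amplitude is multiplied by a factor between $G_k/30$ and $C_qG_k$. With this constant $C_q$, choose
\begin{equation}\label{seed}
a_n=X_n^{-40}\prod_{k=\lfloor n/2\rfloor}^{n-1}(C_qG_k)^{-1}\le n^{-n/5}.
\end{equation}
Then the final amplitude $M_n$ satisfies $X_n^{-A}\le|M_n|\le X_n^{-40}$, where $A$ depends only on $q$. All intermediate amplitudes lie between $\exp(-X_n^{1/4})$ and $X_n^{-40}$. The shears and cutoffs of cycle $k$ have derivatives bounded by $e^{C_qX_k}$, so \eqref{energy} gives $\|w\|_{H^l}\le e^{C_qX_k}$ during that cycle. Thus the assumptions of the lemmas hold.

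For the finitely many generations $n<2n_0$, we simply insert bumps of amplitude $X_n^{-40}$ at the time $t_1$ of cycle $n-1$, and continue as above.

It remains to choose the number of packets in generation $n$, with their aspects $c$ and signs. By induction, the earlier generations produce an $(X_n,\tau_n)$-prepared function $p$ on $[t_0^n,T]$. Given $I\subset[X_n,3X_n]$, add packets of one sign whose aspects form a grid in $I$ of spacing $|M_n|\delta^{-1}\int\K$. While they are being added, $p$ changes by $O(\delta X_n)$. So by \eqref{output} and a Riemann sum, their total effect is a move on $I$. Now Lemma \ref{control} defines generation $n$ and cycle $n$, and continues the induction. The generation contains at most $X_n^{A+3}$ packets. All functions $p$ seen by them satisfy \eqref{standing} with $X=X_n$, up to the time $T$.

\medskip\noindent\textbf{Step 2: Realizing the shears by a force.}

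Consider a jump at a time $t_*\in\{t_2^k,t_4^k,t_6^k\}$; the horizontal case is the same. Here $p_*=p(t_*)\ge qX_{k+1}/2$. For each copy or pair, the jump has the form
\[
W(t_*+)=\big(W(t_*-)+W_*\big)\circ\Sigma_1^{-1},\qquad\Sigma_\lambda(y)=(y_1,y_2+\lambda\gamma(y_1)).
\]
The term $W_*$ is zero, an inserted bump, or the small change made in Lemma \ref{arm}. We modify $\gamma$ outside the projection of the support so that $\gamma=\Upsilon'$, where $\Upsilon$ has compact support which avoids $y_1=0$ and the projections of the other copies. There is $S\le CX_{k+1}$ which bounds both the complexity and $\log\|\Upsilon\|_{C^5}$.

Let $\lambda(t)$ rise smoothly from $0$ to $1$ on $[t_*,t_*+\delta_*]$. On this interval $\mu=0$. We replace $W$ there by
\[
\big(W(t)\circ\Sigma_1-(1-\lambda)W_*\big)\circ\Sigma_\lambda^{-1},
\]
which removes the jump, and we add to the stream function the term
\[
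\psi^s=\lambda'(t)\,\Upsilon(y_1)\,\chi\big(e^{-2p_*}(y_2-y_2^0)\big).
\]
Here $y_2^0$ is the height of the copy. On the support of $W$, the velocity of $\psi^s$ generates $\Sigma_\lambda$. So the error in the transport equation is $\lambda'W_*\circ\Sigma_\lambda^{-1}+O(e^{CS})$.

Every $x$-derivative of $\psi^s$ brings a factor $e^{-p_*}$. Hence the additional vorticity $\Delta\psi^s$ and its material derivative are $O(\delta_*^{-2}e^{CS-2p_*})$. Take $\delta_*=e^{-C'S}$ with $C'$ large. Since $q$ is large, the total error in $L^1_tL^\infty_x$ is at most $\|W_*\|_\infty+e^{-X_k}$. During this interval the supports remain more than $R$ away from each other and from the origin. So the values $\partial_1v_1(0,t)$ are unchanged.

Let $\Psi=\Gamma*w+\psi^s$ be the stream function of the modified packet. Then $\Delta\Psi=w-\phi_R*w+\Delta\psi^s$. If $U$ is the full transport velocity, then
\[
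D_t(\phi_R*w)=\phi_R*D_tw+\int\nabla\phi_R(x-x')\cdot\big(U(x)-U(x')\big)w(x')\,\mathrm dx' .
\]
The last term is bounded by $C\|\nabla U\|_\infty\|w\|_2/R$, and $|\phi_R*\mathcal Tw|\le C\|w\|_2/R$. Also $\|w\|_2/R\le e^{-X_n}$. Together with \eqref{seed}, this shows that for a packet of generation $n$,
\begin{equation}\label{single}
\begin{gathered}
\Delta\Psi_t+\big(h\,(x_1,-x_2)+\nabla^\perp\Psi\big)\cdot\nabla\Delta\Psi+\mu\partial_1^2\Psi=\mathcal E,\\
\int_0^T\|\mathcal E\|_\infty\,\mathrm dt\le Cn^{-n/5}\qquad(n\ge2n_0).
\end{gathered}
\end{equation}
Since $\Gamma$ is supported in $\{|x|\le R\}$, the energy estimate also holds with the weights $\langle x/R\rangle^N$. By interpolation,
\begin{equation}\label{decay}
|\nabla^l\Psi|+|\nabla^l\Psi_t|\le e^{C_qX_n}\langle x\rangle^{-10},\qquad|\Delta\Psi|\le1 .
\end{equation}
At each time, $\Psi$ either vanishes near the origin or is odd in both variables.

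\medskip\noindent\textbf{Step 3: Superposition.}

Number the packets $\ell=1,2,\dots$. Put $r_0=1$, and $r_\ell=e^{-X_n^2}r_{\ell-1}$ if packet $\ell$ is in generation $n$. Define
\[
\psi=\sum_{\ell\ge0}\psi_\ell,\qquad\psi_0=-h_0(t)\,x_1x_2\,\chi(x),\qquad\psi_\ell=r_\ell^2\,\Psi_\ell(x/r_\ell,t).
\]
For $t<T$ the sum is finite. Let $u_\ell=\nabla^\perp\psi_\ell$ and $\omega_\ell=\Delta\psi_\ell$, and let $u_{<\ell}$ and $\omega_{<\ell}$ be the partial sums.

By the last sentence of Step 2, $u_{<\ell}$ vanishes at the origin, and its linear part there is exactly the field $h\,(x_1,-x_2)$ seen by packet $\ell$. So $\psi$ solves \eqref{model} with $F=\sum F_\ell$, where $F_0$ is smooth and, for $\ell\ge1$,
\[
F_\ell=\mathcal E_\ell(x/r_\ell,t)+\big(u_{<\ell}-h\,(x_1,-x_2)\big)\cdot\nabla\omega_\ell+u_\ell\cdot\nabla\omega_{<\ell}.
\]
By \eqref{decay} and Taylor's formula, the last two terms are at most $e^{C_qX_n}r_\ell/r_{\ell-1}\le e^{-X_n}$.

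Each $F_\ell$ has mean zero. Put $f_\ell=\nabla^\perp\Delta^{-1}F_\ell$. We apply \eqref{decay}, and \eqref{log} for the untruncated kernel, in the variable $x/r_\ell$. This gives
\[
\|f_\ell\|_{H^1}\le r_\ell^{1/2},\qquad\|\nabla^2f_\ell\|_\infty\le r_\ell^{-2},\qquad\int_0^T\|\nabla f_\ell\|_\infty\,\mathrm dt\le C_qX_nn^{-n/5}\quad(n\ge2n_0).
\]
Considering separately distances above and below $r_\ell^4$, we get
\[
[\nabla f_\ell]_m\le C(m)\big(\|\nabla f_\ell\|_\infty|\log r_\ell|^m+r_\ell\big).
\]
Generation $n$ has at most $X_n^{A+3}$ packets, and $|\log r_\ell|\le X_n^{A+6}$ for each of them. Since $n^{-n/5}$ decays faster than every power of $X_n$,
\begin{equation}\label{force}
\sum_\ell\int_0^T\big(\|f_\ell\|_{H^1}+\|\nabla f_\ell\|_{C_m}\big)\,\mathrm dt<\infty\qquad\text{for every }m .
\end{equation}

Next, $\omega_\ell(0,t)=0$. So \eqref{decay} gives
\[
|\omega_\ell|\le\min\big\{1,\ e^{C_qX_n}|x|/r_\ell,\ e^{C_qX_n}r_\ell/|x|\big\}\qquad(\ell\ge1),
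\]
and $\omega$ is bounded. On the other hand, during cycle $k$ the function $\partial_1u_1(0,t)$ is the derivative of the function $p$ of Lemma \ref{control}(a). Hence the integral of its absolute value over that cycle is at least $X_k$, and $\int_0^T|\nabla u(0,t)|\,\mathrm dt=\infty$.

\medskip\noindent\textbf{Step 4: The magnetic field.}

By \eqref{decay}, $\psi$ and $\psi_t$ are bounded in $C^{1,1/2}\cap H^2$ on $[0,T)$. Moreover, for every Lipschitz field $Z$ with $Z(0)=0$,
\begin{equation}\label{vanish}
\|Z\cdot\nabla u\|_{C^{1/2}\cap L^2}\le C_0\|\nabla Z\|_\infty,
\end{equation}
with $C_0$ independent of $t$. Indeed, packet $\ell$ contributes at most $e^{C_qX_n}r_\ell^{1/2}\|\nabla Z\|_\infty$.

Put $\varphi=\Delta^{-1}\partial_1\psi$ and
\[
\bar b=\nabla^\perp\big[-\varphi+\chi(x)\big(x\cdot\nabla\varphi(0,t)-x_2\big)\big].
\]
Then $\bar b$ and $\bar b_t$ are bounded in $C^{1,1/2}\cap H^2$, and $\bar b(0,t)=e_1$. Also $\curl\bar b=-\partial_1\psi+s$, where $s$ is bounded in $C_c^\infty$. Hence $\Delta\bar b=-\partial_1u+\nabla^\perp s$. The error of $B\bar b$ in the induction equation is therefore
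\[
\mathcal N=B'\bar b+B\big[\bar b_t+u\cdot\nabla\bar b-(\bar b-e_1)\cdot\nabla u-\nabla^\perp s\big].
\]
The first term belongs to $L^1(0,T;C^{1,1/2}\cap H^2)$. By \eqref{vanish}, the second is bounded in $C^{1/2}\cap L^2$.

We correct this error without changing the field at the origin. Fix divergence free fields $g_1,g_2\in C_c^\infty$ with $g_i(0)=e_i$, and solve
\[
\tilde b=Z-\sum_{i=1}^2Z_i(0,t)\,g_i,\qquad Z=\int_0^te^{(t-t')\Delta}\big(\tilde b\cdot\nabla u-u\cdot\nabla\tilde b-\mathcal N\big)\,\mathrm dt' .
\]
The heat semigroup maps $C^{1/2}\cap L^2$ to $C^{1,1/2}\cap H^1$ with norm at most $Ct^{-1/2}$. By \eqref{vanish}, Picard iteration for this linear equation converges in $L^\infty(0,T;C^{1,1/2}\cap H^1)$, among divergence free fields vanishing at the origin. The smoothing of the heat semigroup then gives $Z\in L^1(0,T;C^{2,1/4}\cap H^2)$, and hence $Z_t(0,\cdot)\in L^1(0,T)$. For $t<T$ the coefficients are smooth in $x$, and so is $\tilde b$.

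The field $b=B\bar b+\tilde b$ solves the induction equation with
\[
g=-(\partial_t-\Delta)\sum_{i=1}^2Z_i(0,t)\,g_i ,
\]
which has the form (ii). Its current $j$ is bounded, and $b(0,t)=Be_1$. Furthermore,
\[
b\cdot\nabla j+\mu\partial_1^2\psi=-B\,(b-Be_1)\cdot\nabla u_2+b\cdot\nabla\big(Bs+\curl\tilde b\big).
\]
By \eqref{vanish}, this belongs to $L^1(0,T;C^{1/4}\cap L^2)$.

Let $f$ be the Leray projection of $u_t+u\cdot\nabla u-b\cdot\nabla b$. It is bounded in $L^2$, and
\[
\curl f=F-\big(b\cdot\nabla j+\mu\partial_1^2\psi\big).
\]
So (i) follows from \eqref{force}. Both $u$ and $b$ vanish near $t=0$, and the remaining assertions of (iii) were obtained in Step 3. This proves Theorem \ref{main}.\qed

\end{document}
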